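\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{propos}{Proposition}[section]
\newtheorem{corol}[propos]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title[Prescribed Ricci curvature at generic degeneracy]
{Metrics with prescribed Ricci curvature at generic degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a real-analytic symmetric $2$-tensor in dimension
$n\ge3$ is the Ricci tensor of a Riemannian metric near a simple zero
of its determinant. This happens if and only if a quadratic form
attached to the kernel of the tensor is indefinite. We parametrize the
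solutions by Cauchy data on the degeneracy hypersurface, and prove
that every smooth solution is real-analytic. This extends the local
theorems of DeTurck and of DeTurck and Kazdan to generic points of
variable rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic local question about a curvature tensor is which tensor fields
occur as its values. For the Ricci curvature, one is given a symmetric
$2$-tensor $T$ near a point $p$ of a manifold $M$ of dimension
$n\ge3$, and looks for a metric $g$ near $p$ with
\begin{equation}\label{ricci}
\Ric(g)=T.
\end{equation}
Every solution must also satisfy the contracted Bianchi identity. For
fixed $T$ this is a first order equation for $g$, in which the
derivatives of $g$ are multiplied by the matrix of $T$. The points
where $T$ is invertible are therefore the {\em regular} points of the
problem, and the remaining ones are its {\em singularities}.

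At regular points the local theory is well understood. DeTurck
\cite{D1} proved that \eqref{ricci} always has a Riemannian solution
there. DeTurck and Kazdan \cite{DK} showed that the solutions are
real-analytic whenever $T$ is. For other signatures see \cite{D2,Ga}.
At a singular point, the Bianchi identity imposes an algebraic
condition on $g(p)$, which DeTurck used to exhibit tensors that are
not Ricci tensors, see \cite{D1} and \cite[Chapter 5]{Be}. Existence
for real-analytic tensors of {\em constant rank} with integrable
kernel was studied by DeTurck and Goldschmidt \cite{DG}. These works
leave open the existence problem at points where the rank of $T$
changes, and we are not aware of any general existence theorem there.

\medskip
In this paper we solve this problem for real-analytic tensors at
points of {\em generic degeneracy}, i.e.\ points where $\det T$
vanishes and its differential does not. Such points form a
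hypersurface $\Sigma$, which persists under small perturbations of
$T$. For a tensor transverse to the rank stratification, they account
for all singular points outside a set of codimension three in $M$.

At a regular point one uses $T^{-1}$ to fix a gauge and obtains an
elliptic system. Along $\Sigma$ the coefficients of this system have
poles. We take $\Sigma$ itself as the initial hypersurface, and look
for the metric together with its normal exponential map. The Bianchi
identity says that this map is harmonic as a map into the degenerate
``metric'' $T$, an interpretation that goes back to Hamilton
\cite{Ha}. The resulting system is of Fuchsian type. At a generic
degeneracy its exponents do not depend on $T$ and are never resonant,
so that no obstruction appears beyond the first one. For the
regularity of solutions, we treat the pole as a perturbation of the
Laplacian, which by Hardy's inequality has relative norm at most
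$2/3$.

\medskip
To state the results, put in local coordinates
$$T_{ij,l}:=\tfrac12(\pd_iT_{jl}+\pd_jT_{il}-\pd_lT_{ij}),\qquad
B_k(X,Y):=T_{ij,l}\,X^iY^jk^l .$$
For $k\in\ker T_q$, the symmetric form $B_k$ on $T_qM$ is independent
of the coordinates. Forms of this kind were used by Kossowski
\cite{Ks} for metrics that change signature. We call a form {\em
indefinite} if it takes both signs.

\begin{mainthm}\label{T1}
Let $T$ be a real-analytic symmetric $2$-tensor in dimension $n\ge3$
with generic degeneracy at $p$, and let $k$ span $\ker T_p$. Then the
following are equivalent:
\begin{enumerate}
\item[(i)] near $p$, $T$ is the Ricci tensor of a real-analytic
Riemannian metric;
\item[(ii)] near $p$, $T$ is the Ricci tensor of a Riemannian metric
of class $C^2$;
\item[(iii)] the form $B_k$ is indefinite.
\end{enumerate}
Furthermore, an inner product on $T_pM$ is the value of a solution if
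and only if $B_k$ is trace-free with respect to it.
\end{mainthm}

For instance, the tensor
$$T=x\,dx^2+(1+cx)\,dy_1^2+dy_2^2+\dots+dy_{n-1}^2$$
has $2B_{\pd_x}=dx^2-c\,dy_1^2$ at the origin, so it is a Ricci tensor
near the origin exactly when $c>0$. If $k$ is tangent to $\Sigma$,
condition (iii) always holds, see \eqref{Bkk}.

Theorem \ref{T1} follows from a description of all analytic solutions,
which is valid in any signature and allows larger kernels. Let
$\Sigma=\{x=0\}$, $dx\ne0$, be a real-analytic hypersurface through
$p$. We say that $T$ has {\em first order degeneracy of corank
$r\ge1$} along $\Sigma$ if its rank is $n-r$ on $\Sigma$ and
$x^{-r}\det T$ does not vanish. Generic degeneracy is the case $r=1$.
For vector fields $k,k'$ that lie in $\ker T$ along $\Sigma$, the
formulas
$$T(k,k')=xP(k,k')+O(x^2),\qquad
\Omega_X(k,k'):=B_k(X,k')-B_{k'}(X,k)$$
define a nondegenerate symmetric form $P$ and skew forms $\Omega_X$ on
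$\ker T$.

By {\em Cauchy data} we mean a sign $\eps=\pm1$ and three
real-analytic objects along $\Sigma$: a nondegenerate metric $h$ on
$\Sigma$, a vector field $\nu$ transverse to $\Sigma$, and a symmetric
$2$-tensor $K$ on $\Sigma$. A metric $g$ has these data if it induces
$h$, the field $\nu$ is normal to $\Sigma$ with $g(\nu,\nu)=\eps$, and
$K(X,Y)=g(\nabla_X\nu,Y)$. We call the data {\em nonresonant} if
\begin{equation}\label{nonres}
\ell\,\nu(x)P+\Omega_\nu\quad\text{is nondegenerate on $\ker T_p$ for
all integers $\ell\ge2$.}
\end{equation}
This is automatic if $P$ is definite, in particular if $r=1$.

\begin{mainthm}\label{T2}
Let $T$ be real-analytic with first order degeneracy along
$\Sigma\ni p$, and let $(\eps,h,\nu,K)$ be nonresonant Cauchy data.
Then \eqref{ricci} has a real-analytic solution with these data near
$p$ if and only if, on $\Sigma$ near $p$,
\begin{gather}
\eps B_k(\nu,\nu)+\tr_hB_k=0\quad\text{for all }k\in\ker T,
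\label{con0}\\
(\tr_hK)^2-|K|_h^2=\eps R_h+T(\nu,\nu)-\eps\tr_hT,\label{con1}\\
\dv_hK-d\tr_hK=T(\nu,\cdot)|_{T\Sigma},\label{con2}
\end{gather}
where $R_h$ is the scalar curvature of $h$. The germ of the solution
is unique.

Furthermore, if $n\ge3$, then for any $\eps,h,\nu$ there is a
real-analytic tensor $K$ satisfying \eqref{con1} and \eqref{con2} near
$p$.
\end{mainthm}

At a generic degeneracy there are no other smooth Riemannian
solutions:

\begin{mainthm}\label{T3}
Let $T$ be real-analytic with generic degeneracy at $p$. Then every
$C^\infty$ Riemannian metric with Ricci tensor $T$ is real-analytic
near $p$.
\end{mainthm}

Note that analyticity here refers to the given coordinates, in which
$T$ is analytic. Criteria for larger kernels and for indefinite
signatures are given in Corollaries \ref{definite} and
\ref{indefinite}. Our results do not cover the codimension three set
where a generic tensor has corank at least two. The degeneracy set is
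singular there, and we do not know whether the pointwise condition is
sufficient.

\section{Notations and preliminaries}

We use real-analytic coordinates $z=(z^0,\dots,z^{n-1})=(x,y)$
centered at $p$, with $\Sigma=\{x=0\}$. The indices $i,j,l,m$ run from
$0$ to $n-1$, the indices $a,b,c$ from $1$ to $n-1$, and
$\kappa,\lambda$ from $1$ to $r$. Repeated indices are summed. For
power series, $[\,\cdot\,]_N$ is the coefficient of degree $N$, and
$\ll$ denotes coefficientwise inequality.

For a torsion-free connection with Christoffel symbols $\Gamma^m_{ij}$
we have
\begin{equation}\label{koszul}
\tfrac12(\nabla_iT_{jl}+\nabla_jT_{il}-\nabla_lT_{ij})
=T_{ij,l}-\Gamma^m_{ij}T_{ml}.
\end{equation}
Contracting with $k\in\ker T_q$ shows that $B_k$ is invariantly
defined. Let $\beta(g,T):=\dv_gT-\frac12d\tr_gT$ be the Bianchi
operator, and put $w^m:=g^{ij}\Gamma^m_{ij}=-\Delta_gz^m$. The trace
of \eqref{koszul} gives
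\begin{equation}\label{bianchi}
\beta(g,T)_l=g^{ij}T_{ij,l}-T_{lm}w^m .
\end{equation}
Since $\beta$ is natural, for a local diffeomorphism $\psi$ and a
metric $G$ on its source we get
\begin{equation}\label{harmonic}
\beta(G,\psi^*T)=\bigl(T_{lm}(\psi)\,\Delta_G\psi^m+C_l\bigr)\,d\psi^l,
\qquad C_l:=T_{ij,l}(\psi)\,\langle d\psi^i,d\psi^j\rangle_G .
\end{equation}

\begin{propos}\label{necessary}
If a metric $g$ of class $C^2$ satisfies \eqref{ricci}, then
$\beta(g,T)=0$. In particular, $\tr_gB_k=0$ for every point $q$ and
every $k\in\ker T_q$.
\end{propos}

\begin{proof}
As a distribution, $\beta(g,S)$ depends continuously on
$(g,S)\in C^1\times C^0$. Approximating $g$ in $C^2$ by smooth
metrics, for which $\beta(g,\Ric g)=0$, we get $\beta(g,T)=0$. The
second claim follows from \eqref{bianchi}.
\end{proof}

Suppose now that $T$ has first order degeneracy of corank $r$. Choose
$n-r$ analytic vector fields on whose span $T$ is nondegenerate at
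$p$, and let $e_1,\dots,e_r$ be an analytic frame of the
$T$-orthogonal complement of this span. In the resulting frame $T$ is
block diagonal. The block $T(e_\kappa,e_\lambda)$ vanishes on $\Sigma$
by the rank condition, so it equals $xP_{\kappa\lambda}$. The matrix
$P$ is invertible by the condition on $\det T$. Hence the $e_\kappa$
span $\ker T$ along $\Sigma$, the one-forms $T(e_\kappa,\cdot)$ are
divisible by $x$, and
\begin{equation}\label{inverse}
T^{-1}=x^{-1}\Pi+\Pi',\qquad
\Pi:=P^{\kappa\lambda}e_\kappa\otimes e_\lambda,
\end{equation}
where $(P^{\kappa\lambda})=P^{-1}$, and $\Pi,\Pi'$ are real-analytic.

The identity $T_{ij,l}+T_{il,j}=\pd_iT_{jl}$ gives
$B_k(X,k')+B_{k'}(X,k)=X(x)P(k,k')$ on $\Sigma$. Therefore
\begin{equation}\label{Bkk}
2B_k(X,k')=X(x)P(k,k')+\Omega_X(k,k'),\qquad
2B_k(X,k)=X(x)P(k,k).
\end{equation}

Finally, we recall the Riccati, Gauss and Codazzi equations for a
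metric $G=\eps\,dt^2+h_{ab}(t,y)\,dy^ady^b$. With $K:=\frac12\pd_th$
they read
\begin{align}
\Ric(G)_{ab}&=\Ric(h)_{ab}
-\eps\bigl(\pd_tK_{ab}-2K_{ac}K^c_b+(\tr_hK)K_{ab}\bigr),
\label{riccati}\\
2\Ric(G)_{tt}-\eps R_G&=(\tr_hK)^2-|K|_h^2-\eps R_h,\label{gauss}\\
\Ric(G)_{ta}&=(\dv_hK)_a-\pd_a\tr_hK.\label{codazzi}
\end{align}
We also have
$\Delta_G=\eps\bigl(\pd_t^2+(\tr_hK)\pd_t\bigr)+\Delta_h$.

We prove Theorems \ref{T1} and \ref{T2} in Section 3, and Theorem
\ref{T3} in Section 4.

\section{The Cauchy problem on the degeneracy set}

Proposition \ref{necessary} and the equations \eqref{gauss},
\eqref{codazzi} show that \eqref{con0}--\eqref{con2} are necessary.
From now on we fix nonresonant data satisfying these conditions.

\subsection{Formal solution}

We look for a metric $G=\eps\,dt^2+h(t,y)$ and a local diffeomorphism
$\psi(t,y)$ with $\Ric(G)=\psi^*T$, so that $g:=\psi_*G$ solves
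\eqref{ricci}. Gaussian coordinates are used in the same way for
Einstein metrics in \cite{Ko}. We keep the letters $h$ and $K$ for the
evolving tensors, whose values at $t=0$ are the given ones, and
require $\psi(0,y)=(0,y)$ and $\pd_t\psi(0,y)=\nu(y)$. At first we
impose only the equations
\begin{equation}\label{reduced}
\Ric(G)_{ab}=(\psi^*T)_{ab},\qquad
T_{lm}(\psi)\,\Delta_G\psi^m+C_l=0 .
\end{equation}

Introduce the additional unknowns
$$V=\pd_t\psi,\qquad W_a=\pd_a\psi,\qquad H_a=\pd_ah,\qquad
\phi=\psi^0/t .$$
Their values at $t=0$ are determined by the data. In particular,
$\phi(0,y)=\nu(x)\ne0$. In these terms
$$C_l=T_{ij,l}(\psi)\bigl(\eps V^iV^j+h^{ab}W_a^iW_b^j\bigr).$$
By \eqref{inverse} and \eqref{riccati}, the equations \eqref{reduced}
become
\begin{equation}\label{system}
\begin{gathered}
\pd_t\psi=V,\qquad \pd_tW_a=\pd_aV,\qquad \pd_th=2K,\qquad
\pd_tH_a=2\pd_aK,\\
\pd_tK_{ab}=\eps\bigl(\Ric(h)_{ab}-T_{ij}(\psi)W^i_aW^j_b\bigr)
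+2K_{ac}K^c_b-(\tr_hK)K_{ab},\\
t\pd_tV=-\eps\phi^{-1}\Pi(\psi)C
-t\bigl(\eps\Pi'(\psi)C+\eps\Delta_h\psi+(\tr_hK)V\bigr),\\
t\pd_t\phi=V^0-\phi .
\end{gathered}
\end{equation}
Here $\Ric(h)_{ab}$ is written symmetrically in $a,b$ as an affine
function of $\pd H$, and $\Delta_h\psi$ as an affine function of
$\pd W$. The coefficients are analytic in $h,H,W$.

Conversely, take an analytic solution of \eqref{system} with the above
initial values. The differences $W_a-\pd_a\psi$, $H_a-\pd_ah$ and
$t\phi-\psi^0$ have zero $t$-derivative and vanish at $t=0$. Hence
\eqref{reduced} holds for $t\ne0$, and by continuity for $t=0$ as
well.

Let $\bu$ be the vector of all unknowns minus their initial values.
Multiplying the regular equations in \eqref{system} by $t$, we obtain
\begin{equation}\label{fuchs}
t\pd_t\bu=\mathcal A(y,\bu)+t\,f(t,y,\bu)+t\,f^a(t,y,\bu)\,\pd_a\bu,
\qquad \bu(0,y)=0,
\end{equation}
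with $\mathcal A,f,f^a$ analytic near the origin. The only nonzero
components of $\mathcal A$ are
$$\mathcal A_V=-\eps\phi^{-1}\Pi(\psi)C,\qquad
\mathcal A_\phi=V^0-\phi .$$

\begin{propos}\label{exponents}
We have $\mathcal A(y,0)=0$, and the matrix
$A(y):=\pd_\bu\mathcal A(y,0)$ has no positive integer eigenvalue at
$y=0$.
\end{propos}

\begin{proof}
For the initial values we have $V^0=\phi$ and, by \eqref{con0},
$$C_le^l_\lambda=\eps B_{e_\lambda}(\nu,\nu)+\tr_hB_{e_\lambda}=0.$$
Thus $\Pi C=0$ there. This proves the first claim, and shows that
$\pd_\phi\mathcal A_V=0$ at $\bu=0$.

Order the unknowns in three groups: $(\psi,W,h,H,K)$, then $V$, then
$\phi$. The matrix $A$ is then block triangular, with diagonal blocks
$0$, $A_V$ and $-1$, where
$$A_VX=-\frac2{\nu(x)}\,P^{\kappa\lambda}B_{e_\lambda}(\nu,X)\,
e_\kappa .$$
The image of $A_V$ lies in $\ker T$. By \eqref{Bkk}, the restriction
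of $A_V$ to $\ker T$ is
$$-\mathrm{Id}-\nu(x)^{-1}P^{-1}\Omega_\nu .$$
Hence an integer $N\ge1$ is an eigenvalue of $A(0)$ if and only if
$(N+1)\nu(x)P+\Omega_\nu$ is degenerate at $p$. This is excluded by
\eqref{nonres}.
\end{proof}

For $r=1$, the eigenvalues of $A$ are just $0$ and $-1$, whatever the
tensor and the data.

Choose a complex polydisc $D=\{\max|y^a|<R\}$ with $R\le1$, so small
that the coefficients of \eqref{fuchs} are holomorphic near
$\{t=0,\ y\in\overline D,\ \bu=0\}$ and
\begin{equation}\label{resolvent}
\|(N-A(y))^{-1}\|\le C_0/N\qquad\text{for all }N\ge1,\ y\in\overline D.
\end{equation}
This is possible by the Neumann series for large $N$, and by
Proposition \ref{exponents} and continuity for the finitely many
remaining $N$. Write $\mathcal A=A\bu+Q(y,\bu)$, where
$Q=O(|\bu|^2)$. For $\bu=\sum_{N\ge1}\bu_N(y)t^N$, equation
\eqref{fuchs} reads
\begin{equation}\label{recursion}
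(N-A)\bu_N=\bigl[\,Q+tf+tf^a\pd_a\bu\,\bigr]_N .
\end{equation}
The right-hand side involves only $\bu_1,\dots,\bu_{N-1}$. Thus
\eqref{fuchs} has a unique formal solution. Its coefficients are
holomorphic near $\overline D$ and real for real $y$.

\subsection{Convergence and solution of the Ricci equation}

\mbox{}

\step{Convergence of the formal solution.} This step is a case of the
Fuchsian Cauchy--Kowalevski theorem, see \cite{BG,GT}. We include the
short proof. Put $d(y):=R-\max|y^a|\le1$ and
$\|v\|_N:=\sup_Dd^N|v|$. These norms decrease with $N$ and satisfy
$$\|vv'\|_{N+N'}\le\|v\|_N\|v'\|_{N'},\qquad
\|\pd_av\|_{N+1}\le e(N+1)\|v\|_N .$$
The second inequality (Nagumo's lemma) is the Cauchy estimate on a
disc of radius $d(y)/(N+1)$.

Let $U(t):=\sum_{N\ge1}\|\bu_N\|_Nt^N$, and expand $Q,f,f^a$ in powers
of $(t,\bu)$. Each term on the right of \eqref{recursion} contains at
most one differentiated factor $\pd_a\bu_j$. If it contains one, then
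the indices of its factors add up to at most $N-1$. Hence every term
can be estimated in the norm $\|\cdot\|_N$, with the loss of a factor
at most $eN$. This loss is cancelled by \eqref{resolvent}. The Cauchy
estimates for $Q,f,f^a$ now give
$$U\ll\Phi(t,U),\qquad
\Phi(t,U):=C_2\,\frac{U^2+t+tU}{(1-C_1t)(1-C_1U)},$$
for suitable constants $C_1,C_2$. Since $\Phi(0,0)=\Phi_U(0,0)=0$, the
equation $\widehat U=\Phi(t,\widehat U)$ has an analytic solution with
$\widehat U(0)=0$. Induction on the degree gives $U\ll\widehat U$.
Hence $\bu$ converges near the origin.

We have obtained an analytic solution $(G,\psi)$ of \eqref{reduced}.
The map $\psi$ is a local diffeomorphism because $\nu$ is transverse
to $\Sigma$.

\step{Propagation of the constraints.} Put
$$E:=\Ric(G)-\psi^*T,\qquad Z:=E-\tfrac12(\tr_GE)\,G .$$
By the first equation in \eqref{reduced} we have $E_{ab}=0$, and hence
\begin{equation}\label{Z}
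Z_{tt}=\tfrac12E_{tt},\qquad Z_{ta}=E_{ta},\qquad
Z_{ab}=-\eps Z_{tt}h_{ab}.
\end{equation}
The second equation in \eqref{reduced} and \eqref{harmonic} give
$\beta(G,\psi^*T)=0$. Together with the Bianchi identity for $G$, this
yields $\dv_GZ=0$. By \eqref{Z}, the latter is a homogeneous linear
system that expresses $\pd_tZ_{tt}$ and $\pd_tZ_{ta}$ through $Z_{tt}$,
$Z_{ta}$ and their $y$-derivatives.

By \eqref{gauss} and \eqref{codazzi}, conditions \eqref{con1} and
\eqref{con2} say exactly that $Z_{tt}=Z_{ta}=0$ at $t=0$. It follows
inductively that all $t$-derivatives of $Z$ vanish at $t=0$. Thus
$E=0$, and $g=\psi_*G$ solves \eqref{ricci} with the given data.

\step{Uniqueness.} Let $g$ be any analytic solution with these data.
Put $\psi(t,y):=\exp_{(0,y)}(t\nu)$ and $G:=\psi^*g$. By the Gauss
lemma, $G=\eps\,dt^2+h(t,y)$. By \eqref{ricci} and \eqref{harmonic},
the pair $(G,\psi)$ satisfies \eqref{reduced}, and hence
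\eqref{fuchs}. So it is the solution found above.

\step{Solution of the constraints.} Let $n\ge3$, and let $\eps,h,\nu$
be given. Choose analytic Gaussian coordinates $(s,v)$ on $\Sigma$
near $p$, in which $h=\eps'ds^2+h'$. Here $\eps'=\pm1$, and $h'$ is a
family of metrics on the slices $s=\mathrm{const}$, which have
dimension $n-2\ge1$. We look for $K$ in the form
$$K=\eps'\sigma\,ds^2+ds\otimes\theta+\theta\otimes ds+\rho\,h',$$
with functions $\sigma,\rho$ and a family $\theta$ of one-forms on the
slices. Then
$$(\tr_hK)^2-|K|_h^2
=2(n-2)\sigma\rho+(n-2)(n-3)\rho^2-2\eps'|\theta|_{h'}^2 .$$
So for $\rho\ne0$, equation \eqref{con1} determines $\sigma$ as an
analytic function of $(s,v,\rho,\theta)$.

In \eqref{con2}, the terms $\pd_s\sigma$ cancel. The only remaining
$s$-derivatives of the unknowns are $-(n-2)\pd_s\rho$ in the
$ds$-component and $\eps'\pd_s\theta$ in the other components. After
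substituting $\sigma$, we therefore have a Cauchy--Kowalevski system
for $(\rho,\theta)$. We solve it with $\rho=1$ and $\theta=0$ at
$s=0$. This completes the proof of Theorem \ref{T2}.

\step{Choice of the metric along $\Sigma$.} Condition \eqref{con0}
says that $\tr_gB_k=0$, so it is linear in the inverse metric
$g^{-1}$ along $\Sigma$. This leads to the following statement, whose
case $r=1$ is Theorem \ref{T1}.

\begin{corol}\label{definite}
Let $n\ge3$, and let $T$ be real-analytic with first order degeneracy
at $p$ and $P$ definite. Then \eqref{ricci} has a Riemannian solution
of class $C^2$ near $p$ if and only if it has a real-analytic one, and
if and only if $B_k$ is indefinite for all nonzero $k\in\ker T_p$. The
values of solutions at $p$ are exactly the inner products for which
all $B_k$ are trace-free.
\end{corol}

\begin{proof}
By \eqref{Bkk} and the definiteness of $P$, the map $k\mapsto B_k$ is
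injective at each point of $\Sigma$. Its image $\mathcal B$ is thus an
analytic subbundle of $S^2T^*M|_\Sigma$, and the annihilator
$\mathcal B^\perp$ is an analytic subbundle of $S^2TM|_\Sigma$.

The fiber $\mathcal B_p^\perp$ contains a positive definite element if
and only if $\mathcal B_p$ contains no nonzero semidefinite form.
Indeed, a nonzero semidefinite form pairs nontrivially with every
positive definite element. Conversely, if $\mathcal B_p^\perp$ misses
the open convex cone of positive definite elements, then it lies in a
hyperplane that misses this cone. Such a hyperplane is defined by a
nonzero semidefinite form, which belongs to $\mathcal B_p$. Necessity
now follows from Proposition \ref{necessary}.

For sufficiency, extend a positive definite element of
$\mathcal B^\perp_p$ to an analytic section of $\mathcal B^\perp$ near
$p$. Its inverse is a Riemannian metric on $TM|_\Sigma$, whose induced
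metric $h$ and unit normal $\nu$ satisfy \eqref{con0} with $\eps=1$.
The data are nonresonant since $P$ is definite. Theorem \ref{T2}
provides first $K$ and then $g$.
\end{proof}

For example, let $T=x\,g_0$ with a real-analytic Riemannian metric
$g_0$. Then
$$2B_k=dx\otimes g_0k+g_0k\otimes dx-k(x)\,g_0 .$$
Take a $g_0$-orthonormal basis whose last $n-1$ vectors are tangent to
$\Sigma$. All these forms are annihilated by
$\mathrm{diag}(n-1,1,\dots,1)$. So $x\,g_0$ is always locally a Ricci
tensor when $n\ge3$.

\begin{corol}\label{indefinite}
Let $n\ge3$, and let $T$ be real-analytic with generic degeneracy at
$p$. Suppose that $B_k$ is not a multiple of $dx^2$ at $p$. Then near
$p$, $T$ is the Ricci tensor of a real-analytic metric of any
prescribed indefinite signature.
\end{corol}

\begin{proof}
The inverse metrics of the given signature form a connected open set
$\mathcal U\subset S^2T_pM$. Its closure contains $\pm X\otimes X$ for
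every vector $X$. Since $B_k\ne0$, the pairing with $B_k$ takes both
signs on $\mathcal U$. Hence $\mathcal U$ meets the hyperplane
$\mathcal B_p^\perp$ in a nonempty open subset of the hyperplane. By
hypothesis, the pairing with $dx^2$ does not vanish identically on
this subset. So there is an element of
$\mathcal U\cap\mathcal B_p^\perp$ for which $T_p\Sigma$ is
nondegenerate. We extend it along $\Sigma$ and apply Theorem \ref{T2}
as before.
\end{proof}

\section{Analyticity of smooth solutions}

Let $T$ have generic degeneracy at $p$, and let $g$ be a smooth
Riemannian solution of \eqref{ricci}. Put $k:=e_1$, and choose
$x:=T(k,k)$ as the defining function of $\Sigma$. Then
$\Pi=k\otimes k$ in \eqref{inverse}. After multiplying $k$ by a
constant and replacing $y$ by suitable linear functions of $(x,y)$, we
may assume that the matrix $\gamma:=(g^{ij})$ is the identity at the
origin.

\subsection{An elliptic system with a singular term}

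Define, in a full neighborhood of the origin,
$$B_{ij}:=T_{ij,l}k^l,\qquad u:=B_{ij}\gamma^{ij}.$$
By \eqref{bianchi}, we have $u=T(k,w)$. Since $T(k,\cdot)$ is
divisible by $x$, it follows that
\begin{equation}\label{xi}
u=x\xi
\end{equation}
with a smooth function $\xi$. By \eqref{bianchi} and \eqref{inverse},
$$w^m=\xi k^m+\Pi'^{\,ml}\gamma^{ij}T_{ij,l}.$$

We substitute this into the standard expression (cf.\ \cite{DK})
$$2\Ric^{ij}=\gamma^{lm}\pd_l\pd_m\gamma^{ij}+\gamma^{il}\pd_lw^j
+\gamma^{jl}\pd_lw^i+(\text{an analytic function of }\gamma,\pd\gamma).$$
With $Y:=(z,\gamma,\pd\gamma,\xi)$, we get
\begin{equation}\label{eqgamma}
\gamma^{lm}\pd_l\pd_m\gamma^{ij}
+(k^j\gamma^{il}+k^i\gamma^{jl})\,\pd_l\xi=F^{ij}(Y),
\end{equation}
where the $F^{ij}$ are real-analytic.

Now contract \eqref{eqgamma} with $B_{ij}$. We have
$$2B_{ij}k^j=(\pd_iT_{jl})k^jk^l=\pd_ix-2T(k,\pd_ik),$$
and the last term is divisible by $x$. Moreover,
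$x\,\pd_l\xi=\pd_lu-\delta^0_l\xi$ is an analytic function of $Y$.
Therefore
\begin{equation}\label{equ}
\gamma^{lm}\pd_l\pd_mu+\gamma^{0l}\pd_l\xi=F^0(Y)
\end{equation}
with a real-analytic $F^0$.

For small $\tau>0$, replace $\gamma(z)$, $u(z)$, $\xi(z)$, $k(z)$ by
$\gamma(\tau z)$, $u(\tau z)$, $\tau\xi(\tau z)$, $k(\tau z)$. The
equations \eqref{xi}--\eqref{equ} keep their form, with new analytic
right-hand sides, and all functions are now smooth on the closed unit
ball. Put $X:=(\pd^2u,\pd^2\gamma,\pd\xi)$. Freezing the leading
coefficients at the origin, we arrive at
\begin{equation}\label{frozen}
\Delta u+\pd_x\xi=f^0,\qquad \Delta\gamma+\Lambda\,\pd\xi=f',\qquad
f:=(f^0,f')=F(Y)+c(Y)X .
\end{equation}
Here $\Delta$ is the Euclidean Laplacian, and $\Lambda$ is a constant
matrix independent of $\tau$. The maps $F$ and $c$ are analytic near
the range of $Y$. As $\tau\to0$, the matrix $c(Y)$ tends to zero on
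the unit ball together with all its derivatives.

\subsection{Growth of the derivatives}

We use the method of nested balls \cite{MN,Fr}. The additional point
is the control of $\xi=u/x$. Fix an integer $\mu>n/2$, and for
$\frac12\le\varrho\le1$ put
$$|v|_\varrho:=C_0\sum_{|\alpha|\le\mu}
\|\pd^\alpha v\|_{L^2(\{|z|<\varrho\})}.$$
We choose $C_0$ so that $|vv'|_\varrho\le|v|_\varrho|v'|_\varrho$ for
all these $\varrho$. For $v$ smooth on the closed unit ball, the
quantities
$$\langle v\rangle_N:=\sum_{|\alpha|=N}\frac1{\alpha!}\,
\sup_{1/2\le\varrho<1}(1-\varrho)^N|\pd^\alpha v|_\varrho$$
are finite. For vector-valued $v$ we sum over the components. The
Leibniz rule gives
\begin{equation}\label{leibniz}
\langle vv'\rangle_N\le\sum_{j=0}^N\langle v\rangle_j
\langle v'\rangle_{N-j}.
\end{equation}
Below, $C$ denotes constants independent of $N$.

\step{Hardy's inequality.} By \eqref{xi},
$\xi(x,y)=\int_0^1(\pd_xu)(sx,y)\,ds$. Hence
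$$\pd^\alpha\xi(x,y)
=\int_0^1s^{\alpha_0}(\pd^\alpha\pd_xu)(sx,y)\,ds .$$
The map $(x,y)\mapsto(sx,y)$ sends each ball $\{|z|<\varrho\}$ into
itself, and composition with it has norm at most $s^{-1/2}$ in $L^2$.
So on each such ball,
$$\|\pd^\alpha\xi\|_{L^2}\le
\frac1{\alpha_0+1/2}\,\|\pd^\alpha\pd_xu\|_{L^2}.$$
Consequently, for all $N$,
\begin{equation}\label{hardy}
\langle\pd_x\xi\rangle_N\le\tfrac23\langle\pd_x^2u\rangle_N,\qquad
\langle\pd_i\xi\rangle_N\le2\langle\pd_i\pd_xu\rangle_N .
\end{equation}

\step{The interior estimate.} For compactly supported $v$ we have
$\|\pd_i\pd_jv\|_{L^2}\le\|\Delta v\|_{L^2}$. Using a cutoff function
with values in $[0,1]$, we get for any smooth $v$ and
$\varrho+\delta\le1$
$$|\pd_i\pd_jv|_\varrho\le|\Delta v|_{\varrho+\delta}
+C\delta^{-1}|\pd v|_{\varrho+\delta}
+C\delta^{-2}|v|_{\varrho+\delta}.$$
Apply this to $\pd^\alpha v$, where $|\alpha|=N\ge2$, with
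$\delta=(1-\varrho)/(10N)$. Then
$$(1-\varrho)^N\le\tfrac{10}9(1-\varrho-\delta)^N .$$
The factors $N$ and $N^2$ that come from $\delta^{-1}$ and
$\delta^{-2}$ are absorbed by using, once or twice, the identity
$N/\alpha!=\sum_l1/(\alpha-1_l)!$. Here $1_l$ is the $l$-th unit
multi-index, and the sum is over $l$ with $\alpha_l\ge1$. Summing over
$\alpha$, we obtain
\begin{equation}\label{interior}
\langle\pd_i\pd_jv\rangle_N\le\tfrac{10}9\langle\Delta v\rangle_N
+C\langle\pd^2v\rangle_{N-1}+C\langle\pd^2v\rangle_{N-2}.
\end{equation}

Take $v=u$ and $i=j=0$. By \eqref{frozen} and \eqref{hardy},
$$\langle\pd_x^2u\rangle_N\le\tfrac{20}{27}\langle\pd_x^2u\rangle_N
+\tfrac{10}9\langle f^0\rangle_N
+C\langle X\rangle_{N-1}+C\langle X\rangle_{N-2}.$$
The first term on the right can be absorbed on the left. Using
\eqref{frozen}, \eqref{hardy} and \eqref{interior}, we then estimate
in turn $\pd_x\xi$, $\Delta u$, $\pd^2u$, $\pd\xi$, $\Delta\gamma$ and
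$\pd^2\gamma$. The result is
\begin{equation}\label{main}
\langle X\rangle_N\le C_*\bigl(\langle f\rangle_N
+\langle X\rangle_{N-1}+\langle X\rangle_{N-2}\bigr),\qquad N\ge2,
\end{equation}
with $C_*$ independent of $N$ and $\tau$. We now fix $\tau$ so small
that $C_*\langle c(Y)\rangle_0\le\frac12$.

\step{Majorization.} Consider the formal series
$$\mathcal X(s):=\sum_{N\ge1}\langle X\rangle_Ns^N,\qquad
\mathcal Y(s):=\sum_{N\ge1}\langle Y\rangle_Ns^N .$$
Each first derivative of a component of $Y$ is a constant, a component
of $Y$, or a component of $X$. Hence
\begin{equation}\label{majY}
\mathcal Y\ll Cs\,(1+\mathcal X+\mathcal Y).
\end{equation}

If $\Psi$ is analytic near the compact range of $Y$, then
$|(\pd^\sigma\Psi)(Y)|_1\le C^{|\sigma|+1}\sigma!$ for all
multi-indices $\sigma$. The chain rule is the following identity of
formal series in $\zeta$:
$$\sum_\alpha\frac{\pd^\alpha(\Psi(Y))}{\alpha!}\,\zeta^\alpha
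=\sum_\sigma\frac{(\pd^\sigma\Psi)(Y)}{\sigma!}
\Bigl(\sum_{\alpha\ne0}\frac{\pd^\alpha Y}{\alpha!}\,\zeta^\alpha
\Bigr)^{\sigma}.$$
It gives
$\sum_{N\ge1}\langle\Psi(Y)\rangle_Ns^N\ll C\mathcal Y/(1-C\mathcal Y)$.
We apply this to $F$ and $c$, and estimate $\langle f\rangle_N$ by
\eqref{leibniz}. The term $\langle c(Y)\rangle_0\langle X\rangle_N$ is
absorbed on the left of \eqref{main}. Enlarging $C$ to cover $N=1$, we
get
\begin{equation}\label{majX}
\mathcal X\ll C\Bigl(s+s^2+\frac{\mathcal Y}{1-C\mathcal Y}\Bigr)
(1+\mathcal X).
\end{equation}

Replace $\ll$ by equality in \eqref{majY} and \eqref{majX}. The
Jacobian of the resulting system with respect to
$(\mathcal Y,\mathcal X)$ is triangular at the origin, with ones on
the diagonal. So the system has an analytic solution vanishing at
$s=0$. This solution majorizes $(\mathcal Y,\mathcal X)$, as one sees
by induction on $N$, comparing first $\langle Y\rangle_N$ and then
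$\langle X\rangle_N$.

Thus $\langle\gamma\rangle_N\le C^N$ for $N\ge1$. Taking
$\varrho=\frac12$ and using the Sobolev embedding, we conclude that
$$\sup_{|z|<1/2}|\pd^\alpha\gamma|\le C^{|\alpha|+1}\alpha!$$
for all $\alpha$. Hence $g$ is real-analytic near $p$, which proves
Theorem \ref{T3}. \qed

\medskip
In particular, at a generic degeneracy the Cauchy data of a smooth
Riemannian solution are real-analytic. By Theorem \ref{T2}, {\em once
a side of $\Sigma$ is fixed for $\nu$, the germs of smooth Riemannian
solutions of \eqref{ricci} correspond bijectively to the germs of
real-analytic triples $(h,\nu,K)$, with $h$ positive definite, that
satisfy \eqref{con0}--\eqref{con2} for $\eps=1$.}

\end{document}
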